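\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cR}{\mathfrak{c}_R}
\newcommand{\Rb}{\overline{R}}
\newcommand{\syz}{\Omega^1_R}
\newcommand{\eps}{\varepsilon}

\title[Short proofs for trace ideals of syzygies]{Short Proofs for Trace Ideals of Syzygies over Numerical Semigroup Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindo, Lyle and Maitra determined the numerical semigroup rings $R$ over which $\tr_R(M)\subseteq\tr_R(\syz(M))$ for every torsion-free module $M$ without free summands. We give a short, self-contained proof, in which one module with three generators serves as a counterexample over every ring not on their list. We also reprove their theorem on the conductor $\cR$ by finding a closed formula for $\tr_R(\syz(\cR))$.
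\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finitely generated module over a commutative Noetherian local ring $(R,\m,k)$. Its \emph{trace ideal} $\tr_R(M)$ is the sum of the images of all homomorphisms $M\to R$. This ideal detects free summands, and it has been used to study centers of endomorphism rings \cite{Li17} and to measure how far a ring is from being Gorenstein \cite{HHS19}.

Several recent papers ask what happens to the trace when $M$ is replaced by its first syzygy $\syz(M)$. Brown, Dao and Sridhar relate traces to the ideals of entries in a minimal free resolution \cite{BDS}, and Celikbas, Celikbas, Herzog and Kumashiro decide which syzygies of $k$ have trace $\m$ \cite{CCHK}. For a nonprincipal ideal $I$ of positive grade, the containment $\tr_R(I)\subseteq\tr_R(\syz(I))$ follows from work of Dey and Dutta \cite[Proposition 4.1]{DD}. Lindo, Lyle and Maitra showed that this containment rarely extends to higher rank. In their theorem, $e(R)$ is the multiplicity, $\cR$ is the conductor, and $\mu_R$ is the minimal number of generators.

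\begin{theorem}[{\cite[Theorem 1.2]{LLM}}]\label{intro1}
Let $R$ be a numerical semigroup ring, and let $M$ range over the finitely generated torsion-free $R$-modules without nonzero free summands. The following conditions are equivalent:
\begin{enumerate}
\item $\tr_R(M)\subseteq\tr_R(\syz(M))$ for every $M$.
\item $\tr_R(M)\subseteq\tr_R(\syz(M))$ for every $M$ with $\rank(M)=\mu_R(M)-1$.
\item $e(R)\le 2$ or $\cR=\m$.
\end{enumerate}
\end{theorem}

The proof of $(2)\Rightarrow(3)$ in \cite{LLM} has two stages. The first uses Ulrich modules and high powers of $\m$ to show that $R$ has minimal multiplicity. The second finds a counterexample within a family of rank two modules by a case analysis, drawing on results of Lyle and Maitra \cite{LM} for rings of minimal multiplicity. For the converse, the case $e(R)=2$ relies on the decomposition of torsion-free modules into ideals.

Our purpose is to give a proof that needs none of these tools. Let $a_1<a_2<\cdots<a_n$ be the minimal generators of the semigroup and let $F$ be its Frobenius number. Whenever (3) fails, we show that
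\[
M=R^{\oplus 3}\big/\big(R^{\oplus 3}\cap Q\cdot(t^{a_1},t^{a_2},t^{F})\big)
\]
violates (2), where $Q$ is the fraction field of $R$. The verification comes down to the fact that no difference of two of $a_1,a_2,F$ belongs to the semigroup. When $e(R)=2$, we use the involution $t\mapsto -t$ in place of a structure theorem.

The second main result of \cite{LLM} concerns the syzygy of the conductor. It has a similarly direct proof. We write $\Rb$ for the normalization of $R$ and $I_1(A)$ for the ideal of entries of a matrix $A$.

\begin{theorem}[{\cite[Theorem 1.3]{LLM}}]\label{intro2}
Let $R$ be a numerical semigroup ring. If $A$ minimally presents $\cR$, then $\tr_R(\syz(\cR))=I_1(A)$. This ideal equals $\cR$ if and only if $R$ is not a DVR and its semigroup is generated by $a_1,\,sa_1+1,\,sa_1+2,\dots,\,sa_1+a_1-1$ for some integer $s$.
\end{theorem}

We deduce Theorem \ref{intro2} from the formula
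\[
\tr_R(\syz(\cR))=I_1(A)=R\cap t^{a_1\lfloor a_2/a_1\rfloor}\,\Rb ,
\]
valid when $R$ is not a DVR. It was shown in \cite[Theorem 3.9]{LLM} that this trace has the form $(t^{da_1},t^{a_2},\dots,t^{a_n})$ for some $d$. The formula identifies $d$.

Section \ref{prelim} fixes notation and proves the few standard facts that we use. Section \ref{containment} proves Theorem \ref{intro1}, together with the further equivalent conditions of \cite[Theorems 3.21 and 3.22]{LLM} (see Theorem \ref{main}). Section \ref{conductor} proves Theorem \ref{intro2} (see Theorems \ref{formula} and \ref{smallest}). No result of \cite{LLM} is used in the proofs.

\section{Preliminaries}\label{prelim}

Throughout, $k$ is a field, $S$ is a numerical semigroup, and $R$ is either $k[t^s\mid s\in S]$ or $k[\![t^s\mid s\in S]\!]$. Accordingly $\Rb$ is $k[t]$ or $k[\![t]\!]$, and $\m$ is the ideal of elements of $R$ with zero constant term. We treat both cases at once. Modules are finitely generated and, as in \cite{LLM}, they are graded when $R$ is the graded ring. The \emph{exponents} of an element of $\Rb$ are the integers $s$ such that $t^s$ occurs in it. Thus an element lies in $R$ exactly when its exponents lie in $S$.

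We write $e:=a_1=e(R)$ for the least positive element of $S$, and $F$ for the largest integer outside $S$. Colons are taken in the fraction field $Q$, so that
\[
\cR=(R:\Rb)=t^{F+1}\Rb .
\]
Following \cite{LLM}, we call $R$ a DVR when $e=1$, in the graded case as well. When $e\ge2$, we let $b$ be the least element of $S$ not divisible by $e$; this is the generator $a_2$. In that case either $F=e-1$ and $\cR=\m$, or $F>e$ and $\cR\ne\m$.

Set $M^*:=\Hom_R(M,R)$. If $N\subseteq Q^{\oplus n}$ is an $R$-submodule, every $f\in N^*$ extends to a $Q$-linear map $QN\to Q$, which we also call $f$. In particular, $\tr_R(J)=(R:J)J$ for a nonzero ideal $J$.

The syzygy $\syz(M)$ is the kernel of a minimal free cover of $M$. The kernel of any other (homogeneous) surjection from a finite free module onto $M$ is isomorphic to the direct sum of $\syz(M)$ and a free module.

\begin{prop}\label{facts}
Let $N$ be an $R$-module. Then:
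\begin{enumerate}
\item $N$ has no nonzero free summand if and only if $\tr_R(N)\subseteq\m$.
\item $(R:\cR)=\Rb$.
\item If $N$ is nonzero and torsion-free, then $\cR\subseteq\tr_R(N)$.
\end{enumerate}
\end{prop}

All three statements are well known; for (3), see \cite[Proposition A.1]{HHS21}.

\begin{proof}
For (1), a nonzero free summand gives $\tr_R(N)=R$. Conversely, if $\tr_R(N)\nsubseteq\m$, then some (homogeneous) map $N\to R$ takes a unit value, and so it splits.

For (2), if $q\cR\subseteq R$, then $q\cR$ is an $\Rb$-submodule of $R$ and hence lies in $\cR=t^{F+1}\Rb$. Thus $q\in\Rb$. The other containment is clear.

For (3), choose a nonzero $R$-linear map $g:N\to Q$. Since $\Rb$ is a principal ideal domain, we may rescale $g$ so that $g(N)\Rb=\Rb$. Then $cg\in N^*$ for all $c\in\cR$, whence $\tr_R(N)\supseteq\cR\, g(N)=\cR\Rb\, g(N)=\cR$.
\end{proof}

\section{When the containment $\tr_R(M)\subseteq\tr_R(\syz(M))$ holds}\label{containment}

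We begin with the counterexample, which is the main point of the paper.

\begin{prop}\label{counter}
Suppose $e\ge3$ and $\cR\ne\m$. Set
\[
v:=(1,\;t^{b-e},\;t^{F-e}),\qquad J:=\{q\in Q\mid qv\in R^{\oplus3}\},\qquad M:=R^{\oplus3}/Jv .
\]
Then $M$ is torsion-free of rank $2$ with $\mu_R(M)=3$. Moreover $\tr_R(M)=\m$, while $t^e\notin\tr_R(\syz(M))$.
\end{prop}

\begin{proof}
Write $v=(t^{u_1},t^{u_2},t^{u_3})$. As $F>e$, all $u_i$ are nonnegative. We first claim that
\begin{equation}\label{differences}
u_i-u_j\notin S\quad\text{whenever } i\ne j .
\end{equation}
Indeed, $e-b$ and $e-F$ are negative. Neither $F-e$ nor $F-b$ is in $S$, because $F\notin S$. The minimality of $b$ gives $b-e\notin S$. Finally, one of $F+1,F+2\in S$ is not divisible by $e$, so $b-F\le2<e$. Since $b\ne F$, this gives $b-F\notin S$.

\emph{The module.} An element of $Q$ lies in $J$ exactly when it lies in $R$ and each of its exponents $s$ satisfies $s+u_i\in S$ for all $i$. Hence $J$ is a monomial ideal containing $\cR$. In the graded case, $M$ is graded once the $i$th basis vector is given degree $-u_i$. As $Jv=R^{\oplus3}\cap Qv$, the module $M$ embeds in $Q^{\oplus3}/Qv$ and is torsion-free of rank $2$.

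If $q\in J$ and the $i$th coordinate of $qv$ has nonzero constant term, then $-u_i$ is an exponent of $q$. This forces $u_j-u_i\in S$ for all $j$, contrary to \eqref{differences}. So $Jv\subseteq\m R^{\oplus3}$, and therefore $\mu_R(M)=3$ and $\syz(M)\cong J$.

\emph{The trace of $M$.} The elements of $M^*$ are the rows $(r_1,r_2,r_3)\in R^{\oplus3}$ with $\sum_j r_jt^{u_j}=0$, and their entries generate $\tr_R(M)$. By \eqref{differences}, the coefficient of $t^{u_i}$ in this sum is the constant term of $r_i$. Thus $\tr_R(M)\subseteq\m$. The rows
\[
(t^b,\,-t^e,\,0)\qquad\text{and}\qquad(t^{s+F-e},\,0,\,-t^s)\quad(s\in S,\ s>e)
\]
belong to $M^*$, so $\tr_R(M)=\m$.

\emph{The trace of the syzygy.} Since $F-e$ and $F$ are not in $S$, neither $0$ nor $e$ is an exponent of an element of $J$. Hence $J\subseteq t^{e+1}\Rb$. Since $\cR\subseteq J$, Proposition \ref{facts} (2) gives $(R:J)\subseteq\Rb$. Therefore $\tr_R(\syz(M))=(R:J)J\subseteq t^{e+1}\Rb$.
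\end{proof}

\begin{remark}
The module $M$ is isomorphic to $\im(A^T)$, where $A$ minimally presents the fractional ideal $(t^e,t^b,t^F)$. The idea of testing modules of the form $\im(A^T)$ is due to Lindo, Lyle and Maitra, who apply it to a power of $\m$ in \cite[Lemma 3.14]{LLM}. For $S=\langle3,5,7\rangle$, our $M$ is the module of \cite[Example 3.15]{LLM}. The observation that $(R:J)\subseteq\Rb$ when $\cR\subseteq J$ is also used in the proof of \cite[Theorem 4.5]{LLM}. What is new is the choice of fractional ideal, which works for all the rings at once.
\end{remark}

For the converse we prove that the two traces are equal. In multiplicity two we use the familiar description of a syzygy over a double cover as a twist by the covering involution; compare \cite{Kn87} and \cite[Chapter 8]{LW12}. We include the argument, which is valid in every characteristic.

\begin{prop}\label{equal}
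Suppose $e\le2$ or $\cR=\m$. If $M$ is torsion-free and has no nonzero free summand, then $\tr_R(\syz(M))=\tr_R(M)$.
\end{prop}

\begin{proof}
We may assume $M\ne0$. Then $M$ is not free, so $e\ge2$ and $\syz(M)\ne0$. By Proposition \ref{facts}, both traces contain $\cR$, and $\tr_R(M)\subseteq\m$.

Suppose first that $\cR=\m$. It remains to see that $\tr_R(\syz(M))\subseteq\cR$. Let $z\in\syz(M)\subseteq\cR R^{\oplus n}$ and $q\in\Rb$. Then $qz\in R^{\oplus n}$, and $qz$ maps to a torsion element of $M$, so $qz\in\syz(M)$. For $f\in\syz(M)^*$ we obtain $qf(z)=f(qz)\in R$. Thus $f(z)\in\cR$.

Now suppose $e=2$. Then $R=P\oplus Py$, where $P$ is $k[t^2]$ or $k[\![t^2]\!]$ and $y:=t^b\in\cR$. Let $\sigma$ be the $P$-algebra automorphism of $R$ with $\sigma(y)=-y$. Since $M$ is free over the principal ideal domain $P$, the $R$-module $R\otimes_PM=(1\otimes M)\oplus(y\otimes M)$ is free. Let $K$ be the kernel of the multiplication map $R\otimes_PM\to M$. Then
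\[
\theta:M\to K,\qquad\theta(x)=y\otimes x-1\otimes yx,
\]
is a $P$-linear bijection, and $\theta(yx)=-y\theta(x)$ because $y^2\in P$. So $\theta(rx)=\sigma(r)\theta(x)$ for all $r\in R$. It follows that $f\mapsto\sigma f\theta^{-1}$ is a bijection $M^*\to K^*$, and hence $\tr_R(K)=\sigma(\tr_R(M))$.

The involution $\sigma$ is the identity modulo $y$, and $y\in\tr_R(M)$. Therefore $\tr_R(K)=\tr_R(M)\subseteq\m$. In particular $K$ has no nonzero free summand, so $K\cong\syz(M)$.
\end{proof}

The two propositions give the following theorem, whose first three conditions are those of Theorem \ref{intro1}.

\begin{theorem}\label{main}
Let $M$ range over the torsion-free $R$-modules without nonzero free summands. The following conditions are equivalent:
\begin{enumerate}
\item $\tr_R(M)\subseteq\tr_R(\syz(M))$ for every $M$.
\item $\tr_R(M)\subseteq\tr_R(\syz(M))$ for every $M$ with $\rank(M)=\mu_R(M)-1$.
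\item $e(R)\le2$ or $\cR=\m$.
\item $\tr_R(M)=\tr_R(\syz(M))$ for every $M$.
\item $\tr_R(\syz(M))=\m$ for every $M$ with $\tr_R(M)=\m$.
\item $\tr_R(\syz(M))=\m$ for every $M$ with $\tr_R(M)=\m$, $\rank(M)=2$ and $\mu_R(M)=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ and $(4)\Rightarrow(5)\Rightarrow(6)$ are trivial, and $(3)\Rightarrow(4)$ is Proposition \ref{equal}. If (3) fails, then the module of Proposition \ref{counter} has no nonzero free summand by Proposition \ref{facts} (1), and it violates both (2) and (6).
\end{proof}

\section{The trace of the syzygy of the conductor}\label{conductor}

We now compute $\tr_R(\syz(\cR))$. When $e=1$ the conductor is $R$, so its syzygy is zero and both ideals in the first assertion of Theorem \ref{intro2} vanish. The next theorem covers the other cases.

\begin{theorem}\label{formula}
Suppose $e\ge2$ and set $d:=\lfloor b/e\rfloor$. If $A$ minimally presents $\cR$, then
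\[
\tr_R(\syz(\cR))=I_1(A)=R\cap t^{de}\Rb .
\]
\end{theorem}

\begin{proof}
Set $L:=R\cap t^{de}\Rb$. We have $\cR\cong\Rb$, and $1,t,\dots,t^{e-1}$ minimally generate $\Rb$ because $\m\Rb=t^e\Rb$. So we may identify $\syz(\cR)$ with
\[
K:=\Big\{(r_0,\dots,r_{e-1})\in R^{\oplus e}\ \Big|\ \sum_j r_jt^j=0\Big\}.
\]
The ideal $I_1(A)$ does not depend on the minimal presentation, so it is generated by the coordinates of the elements of $K$. The coordinate projections give $I_1(A)\subseteq\tr_R(K)$. It thus suffices to prove $L\subseteq I_1(A)$ and $\tr_R(K)\subseteq L$. Let $\eps_0,\dots,\eps_{e-1}$ be the standard basis of $R^{\oplus e}$.

Take $s\in S$ with $s\ge de$. Put $s':=e\lfloor s/e\rfloor$ if $e\nmid s$, and $s':=b+(s-de)$ if $e\mid s$. In both cases $s'\in S$, and $j:=|s-s'|$ satisfies $0<j<e$. Hence $t^s\eps_0-t^{s'}\eps_j$ or $t^s\eps_j-t^{s'}\eps_0$ lies in $K$, so $t^s\in I_1(A)$. This proves $L\subseteq I_1(A)$.

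Next let $r=(r_0,\dots,r_{e-1})\in K$. Every element of $S$ below $de$ is a multiple of $e$. So for $0\le u<d$ and $0\le i<e$, the coefficient of $t^{ue+i}$ in $\sum_jr_jt^j$ is the coefficient of $t^{ue}$ in $r_i$. These coefficients all vanish, and thus $r_i\in t^{de}\Rb$ for each $i$.

Finally, let $f\in K^*$ and set $z_i:=\eps_i-t^i\eps_0$ for $0<i<e$. Since $\cR z_i\subseteq K$, we have $z_i\in QK$ and $\cR f(z_i)\subseteq R$. So $f(z_i)\in\Rb$ by Proposition \ref{facts} (2). As $r=\sum_{i>0}r_iz_i$, we conclude that
\[
f(r)=\sum_{i>0}r_if(z_i)\in R\cap t^{de}\Rb=L .\qedhere
\]
\end{proof}

\begin{example}
For $S=\langle4,10,15\rangle$ we have $d=2$, so $\tr_R(\syz(\cR))=R\cap t^8\Rb=(t^8,t^{10},t^{15})$. This agrees with the calculation in \cite[Example 3.10]{LLM}.
\end{example}

The remaining assertion of Theorem \ref{intro2} can be read off from the formula.

\begin{theorem}\label{smallest}
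The following conditions are equivalent:
\begin{enumerate}
\item $\tr_R(\syz(\cR))=\cR$.
\item $e\ge2$ and $S=\langle e,\,se+1,\,se+2,\dots,\,se+e-1\rangle$ for some integer $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions fail when $e=1$, so suppose $e\ge2$. By Theorem \ref{formula}, condition (1) says that $R\cap t^{de}\Rb=t^{F+1}\Rb$. As $de\in S$, this holds if and only if $F+1=de$.

If $F+1=de$, then $S$ consists of the multiples of $e$ below $de$ and all integers from $de$ on, which gives (2) with $s=d$. Conversely, in (2) we must have $s\ge1$. Then $b=se+1$ and $F=se-1$, so $d=s$ and $F+1=de$.
\end{proof}

\begin{thebibliography}{CCHK}

\bibitem[BDS]{BDS}
M.~K. Brown, H.~Dao, and P.~Sridhar, \emph{Periodicity of ideals of minors in free resolutions}, arXiv:2306.00903.

\bibitem[CCHK]{CCHK}
E.~Celikbas, O.~Celikbas, J.~Herzog, and S.~Kumashiro, \emph{Full-trace modules}, arXiv:2505.14961.

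\bibitem[DD]{DD}
S.~Dey and M.~Dutta, \emph{On containment of trace ideals in ideals of finite homological dimension}, arXiv:2312.01230.

\bibitem[HHS19]{HHS19}
J.~Herzog, T.~Hibi, and D.~I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. \textbf{233} (2019), 133--165.

\bibitem[HHS21]{HHS21}
J.~Herzog, T.~Hibi, and D.~I. Stamate, \emph{Canonical trace ideal and residue for numerical semigroup rings}, Semigroup Forum \textbf{103} (2021), 550--566; arXiv:2008.01428.

\bibitem[Kn87]{Kn87}
H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem[LW12]{LW12}
G.~J. Leuschke and R.~Wiegand, \emph{Cohen--Macaulay representations}, Mathematical Surveys and Monographs, vol.~181, American Mathematical Society, 2012.

\bibitem[Li17]{Li17}
H.~Lindo, \emph{Trace ideals and centers of endomorphism rings of modules over commutative rings}, J. Algebra \textbf{482} (2017), 102--130.

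\bibitem[LLM]{LLM}
H.~Lindo, J.~Lyle, and S.~Maitra, \emph{Trace ideals of syzygies}, arXiv:2609.00707.

\bibitem[LM]{LM}
J.~Lyle and S.~Maitra, \emph{Annihilators of (co)homology and their influence on the trace ideal}, arXiv:2409.04686.

\end{thebibliography}

\end{document}
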